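\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{pro}{PROPOSITION}
\newtheorem{lem}{LEMMA}
\newtheorem{thm}{THEOREM}
\theoremstyle{definition}
\newtheorem{rem}{REMARK}
\numberwithin{equation}{section}
\def\Im{\mathop{\rm Im}\nolimits}
\def\Re{\mathop{\rm Re}\nolimits}
\def\tr{\mathop{\rm tr}\nolimits}
\def\Ai{{\rm Ai}}
\def\Bi{{\rm Bi}}
\def\cK{\mathcal K}
\def\bK{\mathbb K}
\def\bJ{\mathbb J}
\def\bA{\mathbb A}
\def\bS{\mathbb S}
\def\eps{\varepsilon}

\title{Universality of the Bessel to Airy transition\\ in singularly perturbed unitary ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}

We study unitary ensembles on $(0,\infty)$ whose weight contains the factor $e^{-t/x^k}$, $k>0$. For the Laguerre weight and $k=1$, Xu, Dai and Zhao described the correlation kernel near the origin by a Painlev\'e III kernel which interpolates between the Bessel and Airy kernels. We find all measures $\mu$ for which the weights $e^{-t/x^k}d\mu(x)$ admit such a description throughout the edge region, uniformly for bounded $t$. The necessary and sufficient condition is that $\mu$ be determinate and that its averages over intervals of length $x^{k+1}$ vary regularly at $0$. For the varying weights $x^\alpha e^{-nV(x)-t/x^k}$ with a hard edge, we prove the same description in the whole range $t=o(n)$. Here $V$ is analytic at $0$ and merely continuous elsewhere. In both settings the smallest eigenvalue has Tracy--Widom fluctuations beyond the critical window.

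\medskip
\noindent{\it Mathematics subject classification:} 60B20; 42C05; 33E17

\noindent{\it Keywords:} Random matrices; singular perturbation; edge universality; Christoffel--Darboux kernel; Painlev\'e III kernel

\section{Introduction and statement of results}

Fix real numbers $k>0$ and $\alpha>-1$. For $n\ge2$ and $t\ge0$, consider the probability measure
\begin{equation}\label{ens}
\frac1{Z_n}\prod_{i<j}(\lambda_i-\lambda_j)^2\prod_{j=1}^n\omega(\lambda_j)\,d\mu(\lambda_j),\qquad \omega(x)=e^{-nV(x)-t/x^k},
\end{equation}
on $(0,\infty)^n$, where $\mu$ has infinite support and $\omega\,d\mu$ has finite moments. If $d\mu=x^\alpha dx$, this is the eigenvalue distribution of a unitary ensemble of positive definite matrices. If moreover $V(x)=x$ and $k=1$, it is the perturbed Laguerre unitary ensemble (pLUE), which Chen and Its \cite{CI} related to the Painlev\'e III (PIII) equation.

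Let $p_j$ be the orthonormal polynomials of $\omega\,d\mu$. The correlation kernel with respect to $\mu$ is
\[
K_n(x,y;t)=\sqrt{\omega(x)\omega(y)}\,\cK_n(x,y),\qquad \cK_n(x,y)=\sum_{j=0}^{n-1}p_j(x)p_j(y).
\]
We call $\cK_n$ the polynomial kernel. The classical local limits are the sine and Airy kernels
\[
\bS(u,v)=\frac{\sin\pi(u-v)}{\pi(u-v)},\qquad \bA(u,v)=\frac{\Ai(u)\Ai'(v)-\Ai'(u)\Ai(v)}{u-v},
\]
and the Bessel kernel. We write the latter with respect to $u^\alpha du$, so that it is entire:
\[
\bJ(u,v)=\frac{J_\alpha(\sqrt u)\sqrt vJ'_\alpha(\sqrt v)-J_\alpha(\sqrt v)\sqrt uJ'_\alpha(\sqrt u)}{2(uv)^{\alpha/2}(u-v)}.
\]

Xu, Dai and Zhao \cite{XDZ} approximated the pLUE kernel near $0$ by a PIII kernel, and showed that this kernel degenerates to $\bJ$ and to $\bA$. In the normalization \eqref{ens}, their range is $\alpha>0$ and $0<t\le d/n$. Atkin, Claeys and Mezzadri \cite{ACM} treated $k\in\mathbb N$ and real analytic, one-cut regular $V$ in the double scaling window $t\asymp n^{-2k}$. Gap probabilities for that model are studied in \cite{DXZ}, a Jacobi analogue in \cite{WF}, and other deformations of the hard edge in \cite{MSZ}. These works rest on Riemann--Hilbert analysis and require an analytic weight.

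Much more is known for $t=0$ and a fixed measure. Following Lubinsky \cite{L} and Eichinger, Luki\'c and Simanek \cite{ELS}, Eichinger, Luki\'c and Woracek \cite{ELW} characterized the sine and Bessel limits by local conditions on a determinate measure. Their theory concerns points where the measure varies regularly, which excludes the zero of $e^{-t/x^k}$. The soft edge results for non-analytic weights that we know of, such as \cite{MM,LL}, impose hypotheses on the whole weight or on its equilibrium measure.

The aim of this paper is a local criterion for the entire transition.

\subsection{The limiting kernel and its relation to PIII}

\begin{pro}\label{P1}
There is a continuous function $\mathcal L_s(u,v)$ of $s,u,v\ge0$, with $\mathcal L_0=\bJ$, having the following property. Let $\mu_n$ be measures on $(0,\infty)$ such that $\mu_n((0,x])\to x^{\alpha+1}/(\alpha+1)$ for all $x>0$, and whose $n$-th polynomial kernels tend to $\bJ$ locally uniformly on $[0,\infty)^2$. Then the $n$-th polynomial kernels of $e^{-2(s/u)^k}d\mu_n(u)$ tend to $\mathcal L_s$, uniformly for bounded $s,u,v\ge 0$.
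\end{pro}

The limiting kernel of the transition is
\[
\bK_s(u,v)=e^{-(s/u)^k-(s/v)^k}\mathcal L_s(u,v).
\]
By the classical hard edge limit, the Laguerre measures $u^\alpha e^{-u/(4n)}du$ satisfy the hypotheses. Hence for $k=1$ and $\alpha>0$, $(uv)^{\alpha/2}\bK_s(u,v)$ is the kernel $K_\Psi(u,v,s)$ of \cite[Corollary 1]{XDZ}. For $k\in\mathbb N$ it is the kernel $\mathbb K^{PIII}(-u,-v;s)$ of the PIII hierarchy in \cite{ACM}. These identifications are not used in the proofs.

\subsection{Main results}

\subsection*{Limiting kernel at the edge}

The first points of the process with kernel $\bK_s$ lie at a distance of order $b_s$ from the origin, where
\[
b_s=(1+s)^{2k/(2k+1)}.
\]
The kernel is of order $b_s^{-\alpha-2/3}$ there. We therefore put $e_s(u)=\bK_s(u,u)+b_s^{-\alpha-2/3}$. For a scale $\kappa>0$ and a normalization $c>0$, the relative error on the edge region is
\begin{equation}\label{err}
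E_R(n,t;\kappa,c)=\sup_{0<u,v\le Rb_s}\frac{|cK_n(u/\kappa,v/\kappa;t)-\bK_s(u,v)|}{\sqrt{e_s(u)e_s(v)}},\qquad s=\kappa\,(t/2)^{1/k}.
\end{equation}
A positive measurable function $D$ is regularly varying at $0$ with index $\alpha$ if $D(\lambda x)/D(x)\to\lambda^\alpha$ as $x\to0^+$, for every $\lambda>0$.

\begin{thm}\label{T1}
Let $V=0$, and let $\mu$ be any measure on $(0,\infty)$ with infinite support and finite moments. The following are equivalent.
\begin{description}
\item[(a)] The Hamburger moment problem of $\mu$ is determinate, and there is a function $D$, regularly varying at $0$ with index $\alpha$, such that for every $h>0$
\begin{equation}\label{cond}
\mu\big((x,x+hx^{k+1}]\big)\sim hx^{k+1}D(x)\qquad\text{as }x\to0^+.
\end{equation}
\item[(b)] There are $\kappa_{n,t},c_{n,t}>0$, with $\kappa_{n,t}\to\infty$ for each $t\ge0$ and $\kappa_{n+1,t}=O(\kappa_{n,t})$ for each $t>0$, such that for all $d,R>0$
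\[
\lim_{n\to\infty}\ \sup_{0\le t\le d}E_R(n,t;\kappa_{n,t},c_{n,t})=0 .
\]
\end{description}
\end{thm}

Condition \eqref{cond} holds if, near $0$, $\mu$ has a density asymptotic to $x^\alpha$. Pure point measures may also qualify. For instance, $\sum_jj^{-1-p(\alpha+1)}\delta_{j^{-p}}$ with $p>0$ satisfies (a) if and only if $p<1/k$.

\begin{thm}\label{T2}
Let $d\mu=x^\alpha dx$. Let $V$ be continuous on $[0,\infty)$ and analytic at $0$, with $V(0)=0$ and $V(x)/\log x\to\infty$ as $x\to\infty$. Suppose that its equilibrium measure $\mu_V$ on $[0,\infty)$ satisfies $\int x^{-1}d\mu_V=\infty$. Then there are $\kappa_{n,t},c_{n,t}>0$ such that, for every $R>0$ and every sequence $d_n=o(n)$,
\[
\lim_{n\to\infty}\ \sup_{0\le t\le d_n}E_R(n,t;\kappa_{n,t},c_{n,t})=0 .
\]
\end{thm}

The condition on $\mu_V$ holds at every hard edge with an inverse square root density. It allows several cuts and singular points away from $0$. For the pLUE, the range $t\le d/n$ of \cite{XDZ} becomes $t=o(n)$, which is the range in which $t/x^k$ is pointwise negligible against $nV$.

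We write (F) for the setting of Theorem \ref{T1}(a), and (V) for that of Theorem \ref{T2}. We write (F$_0$) for the setting in which $V=0$, $\mu$ is determinate, and $\mu((0,x])$ is regularly varying at $0$ with index $\alpha+1$. We shall see that (F) implies (F$_0$).

\subsection*{The Bessel and double scaling regimes}

\begin{thm}\label{T3}
Assume {\rm(F$_0$)} or {\rm(V)}, and put $c_n=\bJ(0,0)/K_n(0,0;0)$. There are $\kappa_n\to\infty$ with $(\alpha+1)\mu((0,1/\kappa_n])\sim c_n$. For each $R$, $E_R(n,t;\kappa_n,c_n)\to0$ uniformly for bounded $t\kappa_n^k$.
\end{thm}

For $t=0$, the case (F$_0$) is due to Eichinger, Luki\'c and Woracek \cite{ELW}.

\subsection*{Transition to the Airy kernel}

Put
\begin{equation}\label{ell}
\ell(t,a)=a\left(\frac{\sqrt\pi\,\Gamma(k)}{\Gamma(k+3/2)}\,\frac{a^k}t\right)^{2/3}.
\end{equation}

\begin{thm}\label{T4}
Assume {\rm(F)} and $t_n=O(1)$, or {\rm(V)} and $t_n=o(n)$. If $t_n\kappa_n^k\to\infty$, then there are $a_n\to0$ such that, with $\ell_n=\ell(t_n,a_n)$,
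\[
\mu\big((a_n,a_n+\ell_n]\big)\,K_n(a_n-\ell_nu,a_n-\ell_nv;t_n)\to\bA(u,v)
\]
locally uniformly on $\mathbb R^2$. Moreover, $(a_n-\min_j\lambda_j)/\ell_n$ converges in law to the GUE Tracy--Widom distribution.
\end{thm}

\begin{rem}
The results give no rate of convergence, and in the Airy regime the centering is defined through the kernel itself. In particular, we do not recover the error $O(n^{-2})$ stated in \cite[Theorem 1]{XDZ}. With the scaling used there, that rate cannot be uniform down to $t=0$, where the first correction is of order $1/n$ \cite{Bo}. Also, we prove that \eqref{cond} is necessary for approximation on the whole edge region. We do not claim that it is necessary for the Airy limit alone.
\end{rem}

The proof has three steps. Orthogonality alone gives exponential bounds on the polynomials. These bounds allow us to replace $\mu$ by $x^\alpha dx$ near the edge. The new polynomials then satisfy a local differential system, which we control through a matrix Herglotz function. Comparison of kernels is Lubinsky's idea \cite{L}, and compactness of Herglotz functions is central to \cite{ELS,ELW}. The differential system comes from the familiar constant jump argument for the matrix of Fokas, Its and Kitaev \cite{FIK,CI}.

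Section \ref{S2} proves Proposition \ref{P1}, and Section \ref{S3} carries out the three steps. Theorems \ref{T3} and \ref{T4} are proved in Sections \ref{S4} and \ref{S5}, and Theorems \ref{T1} and \ref{T2} in Section \ref{S6}.

\section{The model kernel}\label{S2}

\begin{lem}\label{comp}
Let $0<\eps<1$. Suppose that $|\int p^2d\tilde\nu-\int p^2d\nu|\le\eps\int p^2d\nu$ for all real polynomials $p$ of degree less than $n$. Then the $n$-th polynomial kernels satisfy
\[
|\tilde\cK(z,z')-\cK(z,z')|\le\frac{\eps}{1-\eps}\sqrt{\cK(z,\bar z)\cK(z',\bar z')}.
\]
\end{lem}

\begin{proof}
Let ${\bf p}=(p_0,\dots,p_{n-1})^T$ be orthonormal for $\nu$, and let $G$ be its Gram matrix for $\tilde\nu$. Then $\|G-I\|\le\eps$ and $\tilde\cK(z,z')={\bf p}(z)^TG^{-1}{\bf p}(z')$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
We use the resolvent formula for a multiplicative change of weight; cf.\ \cite{Bu,CG}. Let $s_n\to s$, fix $R$, and put $f_n(u)=(1-e^{-2(s_n/u)^k}){\bf 1}_{(0,R]}(u)$, with pointwise limit $f$. Let ${\bf p}$ and $\cK_n$ belong to $\mu_n$, and let $A_n=\int{\bf p}{\bf p}^Tf_n\,d\mu_n$. The polynomial kernel of $(1-f_n)\mu_n$ is ${\bf p}(u)^T(I-A_n)^{-1}{\bf p}(v)$.

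For fixed $m$, both ${\bf p}(u)^TA_n^m{\bf p}(v)$ and $\tr A_n^m$ are integrals of products of $\cK_n$ against $(f_n\mu_n)^{\otimes m}$. Since $f_n\mu_n\to fx^\alpha dx$ weakly, they converge, locally uniformly in $u,v$, to the same integrals formed with $\bJ$ and $fx^\alpha dx$.

The operator $\sqrt f\,\bJ\sqrt f$ on $L^2(x^\alpha dx)$ is positive and of trace class. Its norm is less than $1$, because $\bJ$ projects onto a space of entire functions, and no nonzero entire function vanishes on $(R,\infty)$. So there is $m$ such that $\|A_n\|^m\le\tr A_n^m\le1/2$ for large $n$. The Neumann series therefore converges uniformly in $n$, and the kernel of $(1-f_n)\mu_n$ has a locally uniform limit depending only on $s$ and $R$.

The measures $(1-f_n)\mu_n$ and $e^{-2(s_n/u)^k}\mu_n$ differ by a factor $1+O(R^{-k})$. By Lemma \ref{comp} we may let $R\to\infty$, and we obtain a limit $\mathcal L_s$ depending only on $s$. The argument applies along any subsequence and to any $s_n\to s$. Hence the limit is continuous in $s$, and the convergence is uniform for bounded $s$.
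\end{proof}

\section{Local analysis of the orthogonal polynomials}\label{S3}

Call a sequence of pairs $(n,t)$ with $n\to\infty$ \emph{admissible} if we have (F) and $t=O(1)$, or (F$_0$) and $t=0$, or (V) and $t=o(n)$. Limits are taken along such a sequence, and estimates are meant for large $n$.

\subsection{Rescaling}

Let $x_1<\dots<x_n$ be the zeros of $p_n$. By monotonicity, there is a unique $L=L_{n,t}>0$ with
\begin{equation}\label{L}
\sum_j\frac L{L+x_j}=1+\frac t{L^k}.
\end{equation}
Put $\tau=t/L^k$ and $M=1+\tau$. We take $L$ as the unit of length, and replace $\mu$ by the measure $I\mapsto\mu(LI)/\{(\alpha+1)\mu((0,L])\}$. We keep the letters $\mu,\omega,p_j,x_j$ for the rescaled objects, and write $K,\cK$ for the rescaled kernels. The weight becomes
\[
d\nu=\omega\,d\mu,\qquad \omega(x)=e^{-\tau/x^k-MU(x)},\qquad U(x)=nV(Lx)/M .
\]

\begin{lem}\label{hyp}
We have $L\to0$, and the rescaled objects have the following properties.
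\begin{description}
\item[(H1)] $\sum_j(1+x_j)^{-1}=M$.
\item[(H2)] $\mu((0,x])\to x^{\alpha+1}/(\alpha+1)$. For each $h>0$, $\mu(I)\sim\int_Iy^\alpha dy$ for $I=(x,x+h/M]$, locally uniformly in $x>0$. Also, $\mu((0,x])\le Cx^{\alpha+2}$ for $x\ge1$.
\item[(H3)] $U$ is analytic in discs which exhaust $\mathbb C$, and $U\to0$ locally uniformly. Also, $U(x)\ge-o(1)x$ uniformly for $x>0$.
\end{description}
\end{lem}

\begin{proof}
(H1) is \eqref{L}. For the rest we work in the original variable.

Assume (F). For small $h$, partition $(0,\infty)$ by points satisfying $y_{i+1}=y_i+hy_i^{k+1}$, $i\in\mathbb Z$. By \eqref{cond} and the uniform convergence theorem for regularly varying functions \cite[Chap.\ 1]{BGT}, the mass of a cell near $0$ is asymptotic to the integral of $D$ over it. Summing over cells and then letting $h\to0$ gives, for each $\delta>0$,
\[
\mu((x,x'])\sim\int_x^{x'}D(y)\,dy\qquad\text{as }x'\to0,\text{ uniformly for }x\ge0,\ x'-x\ge\delta x^{k+1}.
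\]
By Karamata's theorem, $\mu((0,x])\sim xD(x)/(\alpha+1)$. In particular, (F) implies (F$_0$).

In both of these cases, we may assume that $t\to t_*$. The measure $\nu_*=e^{-t_*/x^k}\mu$ is determinate: if $\nu'$ has the same moments, then $\mu-\nu_*+\nu'$ is positive and has the moments of $\mu$. The Gauss quadrature measures at the nodes $x_j$ therefore converge weakly to $\nu_*$. So the number of zeros in each interval $(0,r)$ tends to infinity, and $L\to0$. Now (H2) follows from the last display, as $L/M=L^{k+1}/(L^k+t)$. For $t=0$ it follows from (F$_0$) alone. The polynomial bound in (H2) comes from Potter's bound and the finiteness of $\mu$. Finally, $U=0$.

Assume (V). We use two classical facts \cite[Chap.\ III]{ST}, with $F_V$ the modified Robin constant of the field $V/2$. For $t=0$, the monic orthogonal polynomial has norm $e^{-nF_V+o(n)}$. Any monic polynomials $\Pi$ of degree $n$ such that
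\begin{equation}\label{ext}
|\Pi|e^{-nV/2}\le e^{-nF_V+o(n)}
\end{equation}
on the support of $\mu_V$ have limiting zero distribution $\mu_V$.

By minimality, the norm of the monic orthogonal polynomial decreases as $t$ increases. On compact subsets of $(0,\infty)$ we have $x^\alpha e^{-t/x^k}=e^{o(n)}$. So Nikolskii's inequality on short intervals gives \eqref{ext} there. Chebyshev's inequality carries this bound from $[r,\sqrt r]$ to $[0,r]$ at the cost of a factor $e^{n\eta(r)}$, where $\eta(r)\to0$ as $r\to0$. Thus the zeros have limiting distribution $\mu_V$. Since $t=o(n)$, \eqref{L} gives $L\to0$. Moreover,
\[
\liminf\frac M{nL}=\liminf\frac1n\sum_j\frac1{L+x_j}\ge\sup_{r>0}\int\frac{d\mu_V(x)}{r+x}=\infty .
\]
This gives (H3), since $|V(z)|\le C|z|$ near $0$ and $V(x)\ge-Cx$ on $(0,\infty)$. (H2) is trivial.
\end{proof}

\subsection{A priori estimates}

\begin{lem}\label{low}
There is a constant $C_0$ with the following property. If $g$ is a polynomial with $g(-1)=1$, whose zeros $y_j$ are positive and satisfy $\sum(1+y_j)^{-1}\le2M$, then $\int_{[1,2]}|g|\,d\nu\ge e^{-C_0M}$. Moreover,
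\begin{equation}\label{apriori}
\cK(-1,-1)\le e^{C_0M},\qquad \cK(z,\bar z)\le e^{(C_0+2|z|)M}.
\end{equation}
\end{lem}

\begin{proof}
For $y>0$ we have
\begin{equation}\label{elem}
\log\frac{|z-y|}{1+y}\le\frac{|z|}{1+y},\qquad\int_1^2\log\frac{|x-y|}{1+y}\,dx\ge-\frac C{1+y}.
\end{equation}
So $\log|g|\le4M$ on $[1,2]$, and its integral there is at least $-2CM$. For a suitable $C'$, the set $\{x\in[1,2]:\log|g(x)|\ge-C'M\}$ thus has length at least $1/2$. There are at most $6M$ zeros in $[1,2]$, and $\log|g|$ is concave between zeros. Hence this set contains an interval of length $1/(14M)$. By (H2) and (H3), that interval has $\nu$-measure at least $cM^{-1}e^{-2M}$. This proves the first claim.

The zeros of $\cK(\cdot,-1)$ interlace with the $x_j$. So we may take $g=\cK(\cdot,-1)^2/\cK(-1,-1)^2$, for which $\int g\,d\nu=1/\cK(-1,-1)$. Finally, interlacing, (H1) and \eqref{elem} give $|p_j(z)|\le e^{M|z|}|p_j(-1)|$ for $j\le n$.
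\end{proof}

\begin{lem}\label{tight}
Let $\sigma$ be a weak limit on $[0,\infty]$ of the probability measures $\sigma_n=M^{-1}\sum_j(1+x_j)^{-1}\delta_{x_j}$. Then $\sigma(\{\infty\})=0$. If $\tau\to\infty$, then $\sigma$ vanishes near $0$. If $\tau=0$, then $\int(1+x)\,d\sigma=\infty$.
\end{lem}

\begin{proof}
Suppose that $\gamma=\sigma(\{\infty\})>0$, and fix a large $R\ge2$. Then $p_n$ has at least two zeros beyond $R$. Let $\xi<\xi'$ be the first two, and put
\[
g(x)=\frac{p_n(x)^2}{p_n(-1)^2}\,\frac{(1+\xi)(1+\xi')}{(\xi-x)(\xi'-x)} .
\]
By orthogonality, $\int g\,d\nu=0$. Also, $g\ge0$ outside $(\xi,\xi')$. So Lemma \ref{low} gives $\int_{(\xi,\xi')}|g|\,d\nu\ge e^{-C_0M}$.

Let $x\in(\xi,\xi')$. The quantity $\log(|x-y|/(1+y))$ is at most $-(1+x)/(1+y)$ for $y\ge\xi'$, and at most $(1+x)/(1+R)$ for $y=\xi$. For $y\le R$ it is at most
\[
\sqrt{\frac{1+x}{1+y}}\le\frac{1+x}{1+y}\sqrt{\frac{1+y}{1+R}} .
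\]
Summing over the zeros of $g$, we find
\[
\frac{\log|g(x)|}{M(1+x)}\le2\int_{[0,R]}\sqrt{\frac{1+y}{1+R}}\,d\sigma_n(y)+\frac2{1+R}-\sigma_n((R,\infty]).
\]
The integral, taken with $\sigma$ in place of $\sigma_n$, tends to $0$ as $R\to\infty$. So the right side is at most $-\gamma/2$, for large $R$ and then large $n$. By (H2) and (H3),
\[
\int_{(\xi,\xi')}|g|\,d\nu\le\int_R^\infty e^{-\gamma Mx/4}d\mu(x)\le C_\gamma e^{-\gamma MR/8}.
\]
For large $R$ this is a contradiction.

Next take $g(x)=p_n(x)^2(1+x_1)/\{p_n(-1)^2(x_1-x)\}$. Again $\int g\,d\nu=0$. Now $0\le g\le1$ on $(0,x_1]$, and $g\le0$ beyond $x_1$. Hence
\begin{equation}\label{first}
\int_{x_1}^\infty|g|\,d\nu\le\nu((0,x_1]).
\end{equation}
If $\tau\to\infty$ and $x_1<1$, this gives $e^{-C_0M}\le Ce^{M-\tau/x_1^k}$. So $x_1$ stays away from $0$.

If $\tau=0$, then $M=1$, and $(1+x)\,d\sigma$ is the vague limit of the zero counting measures. If it were finite, $p_n/p_n(-1)$ would tend to a nonconstant polynomial, because $\sigma(\{\infty\})=0$. So would $g$, and $x_1$ would be bounded. This contradicts \eqref{first}, since $\nu\to x^\alpha dx$ vaguely.
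\end{proof}

In the rest of this section we assume that $\tau=0$ or $\tau\to\infty$. In the second case, \eqref{apriori} provides a fixed small $\eps>0$ such that
\begin{equation}\label{near0}
K(x,x)\le e^{-M}\qquad\text{for }0<x\le\eps .
\end{equation}

\subsection{Smoothing of the measure}

\begin{lem}\label{smooth}
There are $R_n\to\infty$ and measures $\tilde\mu$, equal to $x^\alpha dx$ on $(0,R_n]$, such that $\tilde\nu=\omega\tilde\mu$ satisfies $\int p^2d\tilde\nu=(1+o(1))\int p^2d\nu$, uniformly over real polynomials of degree less than $n$.
\end{lem}

\begin{proof}
By a diagonal argument it suffices to treat a fixed $R$. Let $\int p^2d\nu=1$, so that $|p(z)|^2\le\cK(z,\bar z)$. If $\tau=0$, the functions $p^2\omega$ are bounded and equicontinuous on $[0,R]$ by \eqref{apriori}. So (H2) allows us to replace $\mu$ by $x^\alpha dx$ there.

Let $\tau\to\infty$ and $N=\lceil M\rceil$. Choose a smooth cutoff $0\le\chi\le1$, equal to $1$ on $[\eps,R]$ and supported in $[\eps/2,R+1]$, with $|\chi^{(j)}|\le(CN)^j$ for $j\le N$; see \cite[\S1.4]{H}. Put $g=\chi p\sqrt\omega$. By \eqref{apriori}, $|p\sqrt\omega|\le e^{CM}$ in a fixed complex neighborhood of $[\eps/2,R+1]$. Cauchy's estimates and Leibniz's rule give $\|g^{(N)}\|\le\Omega^N$ with $\Omega=C'M$, where the norm is that of $L^2(dx)$. Splitting Plancherel's integral at frequency $\Omega$ yields
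\[
\|g'\|^2\le\Omega^2\|g\|^2+\Omega^{2-2N}\|g^{(N)}\|^2\le\Omega^2(\|g\|^2+1).
\]
Partition the line into intervals $I$ of length $h/M$. The oscillation of $g^2$ on $I$ is at most $2\int_I|gg'|$. So (H2) gives
\[
\Big|\int g^2d\mu-\int g^2x^\alpha dx\Big|\le\frac{Ch}M\|g\|\|g'\|+o(1)\|g\|^2\le(C''h+o(1))(\|g\|^2+1).
\]
Since $\int g^2d\mu\le1$, a small choice of $h$ shows that $\|g\|$ is bounded. As $h$ is arbitrary, the left side tends to $0$ uniformly in $p$.

Let $\chi_1=1$ on $(0,\eps]$ and $\chi_1=\chi^2$ elsewhere, and take $\tilde\mu=\chi_1x^\alpha dx+(1-\chi_1)\mu$. The contribution of $(0,\eps]$ is negligible by \eqref{near0}.
\end{proof}

Let $\tilde p_j$, $\tilde\cK$ and $\tilde K$ belong to $\tilde\nu$, and put $W_n=\tilde p_n'/(M\tilde p_n)$.

\begin{lem}\label{W}
We have $|W_n(z)|\le C(1+|z|)/|\Im z|$. Every subsequential limit of $W_n$ has the form
\[
W(z)=\int_{[0,\infty)}\frac{1+x}{z-x}\,d\tilde\sigma(x)
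\]
with $\tilde\sigma$ a finite positive measure. If $\tau\to\infty$, then $\tilde\sigma$ is a probability measure vanishing near $0$. If $\tau=0$, then $\int(1+x)\,d\tilde\sigma=\infty$.
\end{lem}

\begin{proof}
Put $T(r)=\log(p_n(-r)/p_n(-1))$ for $r>0$, and define $\tilde T$ likewise. Lagrange interpolation gives $\cK(x,x)=p_n(x)^2\sum_jc_j(x-x_j)^{-2}$ with $c_j>0$. Thus $T(r)$ differs from $\frac12\log(\cK(-r,-r)/\cK(-1,-1))$ by at most $|\log r|$. The same holds for $\tilde T$. By Lemmas \ref{comp} and \ref{smooth},
\[
|\tilde T(r)-T(r)|\le2|\log r|+o(1).
\]
Taking $r=2$ shows that the zeros of $\tilde p_n$ satisfy $\sum(1+\tilde x_j)^{-1}=O(M)$. This gives the bound on $W_n$, and the representation with a measure $\tilde\sigma$ on $[0,\infty]$. The limit of $\tilde T(r)/M$ is $-\int_1^rW(-y)\,dy$.

If $M\to\infty$, this is also the limit of $T/M$, so $\tilde\sigma$ is a measure $\sigma$ of Lemma \ref{tight}. If $\tau=0$, that lemma says that as $r\to\infty$ the limit of $T$ is $o(r)$ and grows faster than any multiple of $\log r$. The limit of $\tilde T$ inherits both properties. They mean that $\tilde\sigma(\{\infty\})=0$ and $\int(1+x)\,d\tilde\sigma=\infty$.
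\end{proof}

\subsection{The local differential system}

We may assume that $U$ is analytic for $|z|<R_n$. Put $w(z)=z^\alpha\omega(z)$, and write $[\cdot,\cdot]$ for the determinant of two column vectors. Let $P$ be the positive multiple of $(\tilde p_n,\tilde p_{n-1})^T$ for which the Christoffel--Darboux formula reads $\tilde\cK(x,y)=[P(x),P(y)]/(x-y)$. We may replace $P$ by $GP$ with $G\in SL(2,\mathbb R)$, and we call this a change of gauge. For $\Im z>0$, define
\[
\hat P(z)=\int\frac{P(x)\,d\tilde\nu(x)}{x-z},\qquad\phi=w^{1/2}P,\qquad\psi=w^{-1/2}\hat P,\qquad\Phi=(\phi,\psi),\qquad B=\Phi'\Phi^{-1}.
\]
The reproducing property gives $\det\Phi=[P,\hat P]=-1$. By the Plemelj formula, $\psi$ continues analytically across $(0,R_n)$, and $\Im\psi=\pi\phi$ there. So $B$ is traceless, analytic in $\{|z|<R_n\}\setminus(-\infty,0]$, and real on $(0,R_n)$. Put
\[
\Delta=-\det B,\qquad F=MW_n+\frac{w'}{2w},\qquad H=\tfrac12(P\hat P^T+\hat PP^T).
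\]
For a real vector $v$, orthogonality gives
\begin{equation}\label{herg}
v^TH(z)v=\int\frac{(v^TP(x))^2}{x-z}\,d\tilde\nu(x)+\text{a real constant}.
\end{equation}
This is a Herglotz function, that is, it has nonnegative imaginary part for $\Im z>0$.

\begin{lem}\label{B}
Let $y=\Im z>0$ and $|z|<R_n$. For one of the two square roots, and for a gauge independent of $z$,
\begin{equation}\label{Bb}
|F(z)-\sqrt{\Delta(z)}|\le\frac Cy,\qquad\|B(z)\|\le C\Big(|F(z)|+\frac1y\Big)\|H(z)\|,\qquad\|H(z)\|\le C\,\frac{1+|z|^2}y .
\end{equation}
The constant $C$ is absolute.
\end{lem}

\begin{proof}
A Herglotz function satisfies $|g'|\le\Im g/y$ and $|g(z)|\le C|g(i)|(1+|z|^2)/y$. In every gauge, $P_i/\tilde p_n$ is a Herglotz function up to sign. So $\phi_i'/\phi_i=F+O(1/y)$. Also, $\phi_i\psi_j-H_{ij}$ is $0$ or $\pm1/2$, and $\|H\|\ge1/2$ because $\det H=-1/4$. Using $\psi_i'\phi_j=(\psi_i\phi_j)'-\psi_i\phi_j'$, we get
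\[
\phi_i'\psi_j=F\phi_i\psi_j+O(\|H\|/y),\qquad\psi_i'\phi_j=-F\psi_i\phi_j+O(\|H\|/y).
\]
With $\sigma_3={\rm diag}(1,-1)$, this says that
\begin{equation}\label{Bf}
B=F\,\Phi\sigma_3\Phi^{-1}+O(\|H\|/y),\qquad\Phi\sigma_3\Phi^{-1}=O(\|H\|).
\end{equation}

A change of gauge replaces $H$ by $GHG^T$. At any one point we can make $\Im H=\eta I$ with $\eta>0$, and then $\Re H={\rm diag}(\xi_1,\xi_2)$ by a rotation. Now $\det H=-1/4$ forces $\xi_2=-\xi_1$ and $\xi_1^2+\eta^2=1/4$. So $\|H\|=1/2$ at that point.

Doing this at $i$ gives the last two estimates. Doing it at $z$ gives $\Delta=F^2+O(|F|/y+1/y^2)$, which implies the first. Here we use that $\Delta$ and $F$ do not depend on the gauge.
\end{proof}

To reach the real axis we use the following fact. Let $g$ be analytic on $|z-c|\le r$, with $c$ real, and let $j\in\mathbb N$. Then
\begin{equation}\label{circ}
|g|\le A|\Im z|^{-j}\ \text{ on }|z-c|=r\quad\Longrightarrow\quad|g|\le C_jAr^{-j}\ \text{ on }|z-c|\le r/2 .
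\end{equation}
Indeed, $|(z-c)^2-r^2|=2r|\Im z|$ on the circle, and the maximum principle applies to $((z-c)^2-r^2)^jg$.

Where $\beta=B_{12}$ does not vanish, $\phi_1$ and $\psi_1$ solve
\begin{equation}\label{ode}
v''=\frac{\beta'}\beta v'+\Big(\Delta+B_{11}'-B_{11}\frac{\beta'}\beta\Big)v ,
\end{equation}
and we have
\begin{equation}\label{wr}
\phi_2=\frac{\phi_1'-B_{11}\phi_1}\beta,\qquad\phi_1\psi_1'-\phi_1'\psi_1=-\beta,\qquad\phi_1\psi_1=H_{11}.
\end{equation}
Three limits of \eqref{ode} will occur. We list each with a distinguished solution $Z_*$:
\begin{align}
Y''+\frac{Y'}\zeta&=\Big(\frac{\alpha^2}{4\zeta^2}-\frac\kappa{4\zeta}\Big)Y,\quad\kappa>0,&Z_*&=iH^{(1)}_\alpha(\sqrt{\kappa\zeta}),\label{eB}\\
Y''&=-\zeta Y,&Z_*&=\Bi(-\zeta)+i\Ai(-\zeta),\label{eA}\\
Y''&=-\pi^2Y,&Z_*&=e^{i\pi\zeta}.\label{eS}
\end{align}

\begin{lem}\label{norm}
Let $Y_n,Z_n$ solve a linear second-order equation whose coefficients converge to those of one of \eqref{eB}--\eqref{eS}, locally uniformly in $\mathbb C$ (in $\mathbb C\setminus(-\infty,0]$ for \eqref{eB}). Suppose that $\Im Z_n=\pi Y_n$ for $\zeta>0$, that $\Im(Y_nZ_n)\ge0$ for $\Im\zeta>0$, and that the Wronskian at $\zeta=1$ has a finite nonzero limit. Then, along a subsequence, $Y_n\to Y$ and $Z_n\to cZ_*$ with $c\ne0$. Moreover, $\pi Y=\Im(cZ_*)$ for $\zeta>0$, and $YZ_*=O(|\zeta|)$ on rays in the upper half-plane.
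\end{lem}

\begin{proof}
Write $Y_n=\eta_nY_n^0$ and $Z_n=\theta_nZ_n^0$, where $\eta_n,\theta_n>0$ and the Cauchy data of $Y^0_n,Z^0_n$ at $1$ have norm $1$. Along a subsequence, $Y_n^0$ and $Z_n^0$ tend to nonzero solutions $Y^0$ and $Z^0$, with $Y^0$ real. Their product is a Herglotz function, so it is $O(|\zeta|)$ on rays.

On the ray $\arg\zeta=\pi/3$, every solution which is not a multiple of $Z_*$ grows faster than any power. No nonzero multiple of $Z_*$ is real. So $Y^0$ grows on this ray, and $Z^0$ must be a multiple of $Z_*$. In particular $Y^0$ and $Z^0$ are independent, and the Wronskian shows that $\eta_n\theta_n$ has a limit in $(0,\infty)$. So does $\eta_n/\theta_n$, since $\Im Z_n^0=\pi(\eta_n/\theta_n)Y_n^0$ and $\Im Z^0\not\equiv0$.
\end{proof}

\section{Proof of Theorem \ref{T3}: The Bessel and double scaling regimes}\label{S4}

Let $t=0$, so that $M=1$. We pass to subsequences freely. With $\Xi=(P,\hat P)$, the formula $B=\Xi'\Xi^{-1}+(w'/2w)\,\Xi\sigma_3\Xi^{-1}$ holds in both half-discs. So $B$ is single valued for $0<|z|<R_n$. By \eqref{Bb} and \eqref{circ}, $B=O(|z|^{-2})$ at $0$. Since $\tilde\nu$ has no atom at $0$, \eqref{herg} gives $H(iy)=o(1/y)$ as $y\to0$. The pole of $B$ is therefore at most simple. Since $\phi=w^{1/2}P$ and $P(0)\ne0$, its residue has eigenvalues $\pm\alpha/2$.

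By \eqref{Bb}, \eqref{circ} and Lemma \ref{W}, $zB(z)$ tends locally uniformly to an entire function of polynomial growth. Also $F\to W+\alpha/(2z)$, and Lemma \ref{W} gives
\[
W(iy)\to0,\qquad y|W(iy)|\to\infty\qquad\text{as }y\to\infty .
\]
So the limit of $B$ is $o(y)$ on the imaginary axis, and it must have the form $B_0+B_1/z$. The limit of $\Delta$ is
\[
-\det B_0-\frac\kappa{4z}+\frac{\alpha^2}{4z^2},\qquad\kappa=-4\tr(B_0B_1).
\]
The first estimate in \eqref{Bb} now shows that $\det B_0=0$, that $\kappa\ne0$, and that $W(iy)^2\sim i\kappa/(4y)$. Since $W(iy)$ lies in the third quadrant, $\kappa>0$.

After a fixed change of gauge, the nilpotent matrix $B_0$ is strictly lower triangular. Then $z\beta\to\beta_0=(B_1)_{12}$, which is nonzero because $\kappa\ne0$, and $zB_{11}$ tends to a constant. Hence \eqref{ode} tends to \eqref{eB}. By \eqref{wr}, Lemma \ref{norm} applies to $\phi_1$ and $\psi_1$.

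The polynomials $P_1=w^{-1/2}\phi_1$ solve equations whose coefficients converge in $\mathbb C\setminus\{0\}$. So they converge on circles about $0$, and $z^{-\alpha/2}Y(z)$ is entire. Thus $Y$ is a multiple of $J_\alpha(\sqrt{\kappa z})$. It follows that $c$ is real and $Y=(c/\pi)J_\alpha(\sqrt{\kappa z})$. The Wronskian of $Y$ and $cZ_*$ is $-c^2/(\pi^2z)$, so $\beta_0=c^2/\pi^2$. By \eqref{wr},
\[
[\phi(x),\phi(y)]\to\frac{Y(x)\,yY'(y)-xY'(x)\,Y(y)}{\beta_0}.
\]
This means that $\tilde\cK(x,y)\to\kappa^{\alpha+1}\bJ(\kappa x,\kappa y)$. By Lemma \ref{comp}, \eqref{apriori} and Vitali's theorem, $\cK$ has the same limit, locally uniformly in $\mathbb C^2$.

Define $\kappa_n$ by $(\kappa_nL)^{\alpha+1}\bJ(0,0)=\cK(0,0)$, where $L=L_{n,0}$. Along each of the above subsequences, $\kappa_nL\to\kappa$. So $\kappa_n\asymp1/L\to\infty$ along the full sequence. Return to the original variable. The measures $c_n^{-1}e^{-nV(u/\kappa_n)}d\mu(u/\kappa_n)$ satisfy the hypotheses of Proposition \ref{P1}, and $nV(u/\kappa_n)\to0$ locally uniformly. Theorem \ref{T3} follows from that proposition. \qed

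\medskip
We record a consequence for any admissible sequence:
\begin{equation}\label{large}
t\kappa_n^k\to\infty\quad\Longrightarrow\quad\tau\to\infty .
\end{equation}
Indeed, the diagonal of the polynomial kernel increases when the weight decreases, and it is a decreasing function on $(-\infty,0]$. So \eqref{apriori} gives $(\alpha+1)\mu((0,L_{n,t}])K_n(0,0;0)\le e^{C_0M}$ in the original variable. If $M$ is bounded along a subsequence, then $\mu((0,L_{n,t}])=O(\mu((0,1/\kappa_n]))$. By regular variation $\kappa_nL_{n,t}$ is bounded, and so is $t\kappa_n^k=\tau(\kappa_nL_{n,t})^k$.

\section{Proof of Theorem \ref{T4}: Transition to the Airy kernel}\label{S5}

\subsection{Kernels with a soft edge}

For $t,a>0$ put $\ell=\ell(t,a)$ and
\[
\rho_{t,a}(x)=\frac{kt}{2\pi^2}\sqrt{x-a}\int_a^\infty\frac{x^{-k-1}-y^{-k-1}}{y-x}\,\frac{dy}{\sqrt{y-a}},\qquad x>a .
\]
This function is positive, and $\rho_{t,a}(x)=ta^{-k-1}\rho_{1,1}(x/a)$. A beta integral gives $\pi\rho_{t,a}(x)\sim\ell^{-3/2}\sqrt{x-a}$ as $x\to a$. Define the local spacing by $\delta(x)=\ell$ for $x\le a+\ell$, and $\delta(x)=1/\rho_{t,a}(x)$ otherwise.

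Consider sequences $t,a$ with $t/a^k\to\infty$. We say that a sequence of positive semidefinite kernels $K$ has a \emph{soft edge at $a$, with parameter $t$}, if the following hold for all positive sequences $y,y'=O(a)$.
\begin{description}
\item[(S1)] $\ell a^\alpha K(a-\ell u,a-\ell v)\to\bA(u,v)$ locally uniformly.
\item[(S2)] If $(y-a)/\ell\to\infty$ and $\delta=\delta(y)$, then $\delta y^\alpha K(y+\delta u,y+\delta v)\to\bS(u,v)$ locally uniformly.
\item[(S3)] If $(a-y)/\ell\to\infty$, then $\ell a^\alpha K(y,y)\to0$.
\item[(S4)] If $y,y'\ge a-O(\ell)$ and $|y-y'|/(\delta(y)+\delta(y'))\to\infty$, then $K(y,y')^2=o(K(y,y)K(y',y'))$.
\end{description}
The property is unchanged if $a$ is moved by $o(\ell)$. If $K$ has it, then $\theta^{\alpha+1}K(\theta x,\theta y)$ has it with $(t,a)$ replaced by $(t/\theta^k,a/\theta)$.

\begin{lem}\label{close}
Let $K$ have a soft edge at $a$, and put $e(x)=K(x,x)+a^{-\alpha}/\ell$. Positive semidefinite kernels $K'$ have a soft edge at $a$, with the same parameter, if and only if $K'(x,y)-K(x,y)=o(\sqrt{e(x)e(y)})$ uniformly on $(0,Ra]^2$ for every $R$.
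\end{lem}

\begin{proof}
For $a-O(\ell)\le y=O(a)$ we have $e(y)\asymp K(y,y)\asymp a^{-\alpha}/\delta(y)$. So the estimate transfers (S1)--(S4) to $K'$.

Conversely, take $y,y'\le Ra$ and pass to a subsequence. If one point is as in (S3), both kernels are $o(\sqrt{e(y)e(y')})$ by the Cauchy--Schwarz inequality. The same bound holds if the pair is as in (S4). Otherwise both points lie in one bounded window of (S1) or (S2), where the two kernels have the same limit.
\end{proof}

\begin{pro}\label{P2}
Along an admissible sequence with $\tau\to\infty$, the rescaled kernel $K$ has a soft edge with parameter $\tau$ at points $a\to a_*$, where $a_*>0$ depends only on $k$. Moreover,
\begin{equation}\label{tail}
K(x,x)\le C\ell^{-1}e^{-(a-x)/\ell},\qquad0<x\le a .
\end{equation}
\end{pro}

By Lemmas \ref{comp}, \ref{smooth} and \ref{close}, it suffices to prove this for $\tilde K$. We do so in the next three subsections.

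\subsection{The limit of the determinant}

By \eqref{Bb} and \eqref{circ}, $B/M$ is locally bounded in $\Re z>0$. Along a subsequence, $B/M\to B_\infty$ there and $W_n\to W$. The function $q=-\det B_\infty$ is analytic for $\Re z>0$ and real on $(0,\infty)$. By \eqref{Bb},
\[
q=f^2,\qquad f(z)=W(z)+\tfrac k2z^{-k-1}.
\]
So $f$ has continuous boundary values on $(0,\infty)$. They are real where $q\ge0$ and imaginary where $q\le0$.

On a component of $\{x>0:q(x)>0\}$, the measure $\tilde\sigma$ vanishes, and so $f$ is strictly decreasing. Also, $f$ vanishes at each endpoint lying in $(0,\infty)$. Hence no component has two such endpoints. A component $(b,\infty)$ with $b>0$ is impossible too, since then $W>0$ on it, whereas $f$ decreases from $f(b)=0$. Finally, $\tilde\sigma$ is nonzero and vanishes near $0$, so $q>0$ near $0$ but not everywhere. Thus $\{q>0\}=(0,a_*)$ for some finite $a_*>0$.

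It follows that $\Re W=-\frac k2x^{-k-1}$ on $(a_*,\infty)$. Consequently
\[
\frac{W(z)}{\sqrt{a_*-z}}+\frac k{2\pi}\int_{a_*}^\infty\frac{y^{-k-1}\,dy}{(y-z)\sqrt{y-a_*}}
\]
has real boundary values on $(a_*,\infty)$. It is $O(|z-a_*|^{-1/2})$ at $a_*$, so it is entire. For large $z$ it is $O(|z|^{1/2}/|\Im z|)$, so it vanishes by \eqref{circ}. Therefore
\[
f(z)=\frac k{2\pi}\sqrt{a_*-z}\int_{a_*}^\infty\frac{z^{-k-1}-y^{-k-1}}{y-z}\,\frac{dy}{\sqrt{y-a_*}} .
\]
The normalization $W(-1)=-1$ reads
\[
\frac k{2\pi}\,a_*^{-k-1/2}\int_1^\infty\frac{\sqrt{a_*+1}}{a_*v+1}\,\frac{v^{-k-1}\,dv}{\sqrt{v-1}}=1 .
\]
The left side decreases strictly in $a_*$. So $a_*$ depends only on $k$, and $\Delta/M^2\to q$ along the full sequence.

We have $q=-\pi^2\rho_{1,a_*}^2$ on $(a_*,\infty)$. The only positive zero of $q$ is $a_*$, and it is simple. By Hurwitz's theorem there are real $a\to a_*$ such that
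\begin{equation}\label{fact}
\Delta(z)=M^2(a-z)A_n(z),\qquad A_n(z)\to\frac{q(z)}{a_*-z}
\end{equation}
locally uniformly in $\Re z>0$. The limit is positive on $(0,\infty)$. Note that $\ell=\ell(\tau,a)\asymp M^{-2/3}$.

\subsection{The Airy and sine limits}

Let $y=a$, or let $y$ be as in (S2), and put $\delta=\delta(y)=O(\ell)$. We may assume that $y\to y_\infty$ and $B/M\to B_\infty$. Since $q$ has no multiple positive zero, $B_\infty(y_\infty)\ne0$. After a fixed rotation, its $(1,2)$ entry is nonzero. Near $y_\infty$ we then have $|\beta|\asymp M$, and \eqref{ode} reads $v''=O(1)v'+(\Delta+O(M))v$. Put
\[
Y_n(\zeta)=\frac{\phi_1(y+\delta\zeta)}{\sqrt{\delta|\beta(y)|}},\qquad Z_n(\zeta)=\frac{\psi_1(y+\delta\zeta)}{\sqrt{\delta|\beta(y)|}} .
\]
We have $M\delta^2\to0$. By \eqref{fact}, $\delta^2\Delta(y+\delta\zeta)\to-\zeta$ if $y=a$. In the other case $\delta/(y-a)\to0$, and the limit is $-\pi^2$. By \eqref{wr}, the Wronskian of $Y_n,Z_n$ tends to $-{\rm sgn}\,\beta(y)$. So Lemma \ref{norm} applies.

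In the Airy case, $Z_*$ grows faster than any power on $\arg\zeta=5\pi/6$. So $Y$ must be recessive there, that is, a multiple of $\Ai(-\zeta)$. Hence $c$ is real, $Y=(c/\pi)\Ai(-\zeta)$, and the Wronskian is $-c^2/\pi^2$. In the sine case, $Y=\pi^{-1}|c|\sin(\pi\zeta+\arg c)$, and the Wronskian is $-|c|^2$. Thus $\beta(y)>0$ in both cases, and $Y$ is $\pm\Ai(-\zeta)$ or $\pi^{-1}\sin(\pi\zeta+\arg c)$.

Since $(B_{11}/\beta)'=O(1)$ and $M\delta^2\to0$, \eqref{wr} gives
\[
[\phi(y+\delta\zeta),\phi(y+\delta\zeta')]\to Y(\zeta)Y'(\zeta')-Y'(\zeta)Y(\zeta')
\]
locally uniformly in $\mathbb C^2$. Dividing by $\zeta-\zeta'$ gives $\bA(-\zeta,-\zeta')$ or $\bS(\zeta,\zeta')$, whatever the subsequence. This proves (S1) and (S2), also for complex $u,v$.

The kernels $\bA$ and $\bS$ are projections, and $\int\tilde K(y,x)^2d\tilde\mu(x)=\tilde K(y,y)$. So for large fixed $\Lambda$, the window $|x-y|\le\Lambda\delta(y)$ eventually carries all but an arbitrarily small fraction of this integral. In (S4) the windows of $y$ and $y'$ are disjoint. Hence (S4) follows from $\tilde K(y,y')=\int\tilde K(y,x)\tilde K(x,y')\,d\tilde\mu(x)$ and the Cauchy--Schwarz inequality.

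\subsection{Decay to the left of the edge}

For $z=x+i\ell$ with $\eps\le x\le a$, put $\Theta(x)=|w(z)|\,\tilde\cK(z,\bar z)$. The $\tilde p_j$ have real zeros, and $|w(z)|=w(x)e^{O(M\ell^2)}$. So $\tilde K(x,x)\le C\Theta(x)$.

By the Christoffel--Darboux formula, $\Theta$ is a constant multiple of $|w\tilde p_n^2|\Im g$, where $g=-\tilde p_{n-1}/\tilde p_n$ is a Herglotz function. Hence, by \eqref{Bb},
\[
(\log\Theta)'(x)=2\Re F(z)+O(1/\ell)=\pm2\Re\sqrt{\Delta(z)}+O(1/\ell).
\]
By \eqref{fact}, $|\Re\sqrt{\Delta(z)}|\ge cM\sqrt{a-x}$ for $x\le a-\ell$. So for a large constant $\Lambda$ we have $|(\log\Theta)'|\ge1/\ell$ on $[\eps,a-\Lambda\ell]$, and the derivative has constant sign there. By the complex form of (S1),
\[
\ell\,\Theta(a-\ell u)\to\bA(u-i,u+i)=\int_u^\infty|\Ai(r+i)|^2dr .
\]
The limit decreases strictly in $u$, so the sign is positive. This proves \eqref{tail} on $[\eps,a]$. On $(0,\eps]$ it follows from \eqref{near0}. Since \eqref{tail} implies (S3), Proposition \ref{P2} is proved. \qed

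\subsection{Proof of Theorem \ref{T4}}

By \eqref{large}, Proposition \ref{P2} applies. Take $a_n=La$, so that $\ell_n=L\ell$. Since $M\ell\to\infty$, (H2) shows that $(\ell a^\alpha)^{-1}d\mu(a-\ell u)$ tends vaguely to $du$. So (S1) gives the kernel limit.

In the rescaled variable, the probability that no eigenvalue lies in $I=(0,a-\ell u]$ is
\[
\sum_{r\ge0}\frac{(-1)^r}{r!}\int_{I^r}\det\big(K(y_i,y_j)\big)\,d\mu(y_1)\cdots d\mu(y_r).
\]
The determinant lies between $0$ and $\prod K(y_i,y_i)$. By \eqref{tail} and (H2), the integral of $K(x,x)\,d\mu(x)$ over $(0,a-\Lambda\ell]$ is $O(e^{-\Lambda})+o(1)$. So we may pass to the limit term by term. The limit is $\det(1-\bA)_{L^2(u,\infty)}$, the Tracy--Widom distribution function. \qed

\section{Proof of Theorems \ref{T1} and \ref{T2}: Uniform approximation}\label{S6}

\subsection{The model kernel for large parameter}

Put $K^{(s)}(x,y)=s^{\alpha+1}\bK_s(sx,sy)$.

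\begin{lem}\label{model}
Along any sequence $s\to\infty$, $K^{(s)}$ has a soft edge with parameter $2$ at points $a\asymp b_s/s\asymp s^{-1/(2k+1)}$.
\end{lem}

\begin{proof}
Write $b=b_s$. Consider the weight $u^\alpha e^{-u/(4n)-2(s/u)^k}$. In the variable $x=u/(4n^2)$ this is case (V), with $V(x)=x$, $\kappa_n\sim4n^2$ and $t=2(s/(4n^2))^k$. Choose $n=n(s)\ge s$ so large that $t\le1$ and that the kernel is within $s^{-1}b^{-\alpha-2/3}$ of $\bK_s$ on $(0,s]^2$. We also require that the unperturbed polynomial kernel at $(-b,-b)$ be at least $\frac12\bJ(-b,-b)$.

Let $L$ be the length \eqref{L} in the variable $u$, so that $M=1+2(s/L)^k$. By \eqref{large} and Proposition \ref{P2}, there is a soft edge at points asymptotic to $a_*L$. By Lemma \ref{close} and a dilation, it remains to prove that $L\asymp b$.

The increasing factor $e^{-2(s/u)^k}$ moves the zeros to the right \cite[Thm.\ 6.12.2]{Sz}. The $j$-th unperturbed zero is at least $cj^2$ \cite[Thm.\ 6.31.3]{Sz}. So $M\le\sum_jL/(L+cj^2)\le C\sqrt L$, which gives $L\ge c'b$.

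If $L\ge b$, then \eqref{apriori} and the monotonicity used for \eqref{large} give $\frac12\bJ(-b,-b)\le e^{C_0M}$. Here $\log\bJ(-b,-b)\sim2\sqrt b$, while $M\le1+2(b/L)^k\sqrt b$. Hence $L=O(b)$.
\end{proof}

For these points, $a^{-\alpha}/\ell(2,a)\asymp s^{\alpha+1}b_s^{-\alpha-2/3}$. So for $K=K^{(s)}$, the error in Lemma \ref{close} is the error \eqref{err}, up to constants and a change of $R$.

\subsection{Sufficiency}

Assume (F) or (V). By Theorem \ref{T3} there are $S_n\to\infty$, with $S_n\le\kappa_n^{k/2}$, such that for every $R$ we have $E_R(n,t;\kappa_n,c_n)\to0$ uniformly for $t\kappa_n^k\le S_n$. For these pairs take $(\kappa_{n,t},c_{n,t})=(\kappa_n,c_n)$.

For the other pairs, dilate the rescaled kernel of Section \ref{S3} so that its parameter $\tau$ becomes $2$, and call the result $K$. Along any admissible sequence of such pairs, $K$ has a soft edge at points tending to $0$, by \eqref{large} and Proposition \ref{P2}. To locate an edge, put
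\[
G_K(x)=\sup_{0<y\le x}\ell(2,y)\,y^\alpha K(y,y).
\]
The factor $\ell(2,y)y^\alpha$ is a multiple of a positive power of $y$. So if a kernel has a soft edge at $a$, then (S1) and (S3) give $G_K(a-\ell u)\to\bA(u,u)$. This limit decreases strictly in $u$. Hence the equation $G_K(x)=\bA(0,0)$ is eventually solvable, and all its solutions are $a+o(\ell)$.

Let $a$ now be its smallest solution for our kernel $K$. The quantity $G_{K^{(s)}}(a)$ is continuous in $s$. It tends to $0$ as $a\to0$, uniformly for bounded $s\ge1$. For fixed $a$ it exceeds $\bA(0,0)$ when $s$ is large, by Lemma \ref{model}. So we can choose $s\ge1$ with $G_{K^{(s)}}(a)=\bA(0,0)$, and then $s\to\infty$.

Both $K$ and $K^{(s)}$ now have a soft edge at $a$. Put $\kappa_{n,t}=s(2/t)^{1/k}$, and define $c_{n,t}$ by
\[
c_{n,t}K_n(u/\kappa_{n,t},v/\kappa_{n,t};t)=s^{-\alpha-1}K(u/s,v/s).
\]
Lemma \ref{close} gives $E_R\to0$. These choices depend only on the pair $(n,t)$, and are made arbitrarily when $a$ or $s$ does not exist. Since $E_R\to0$ along every admissible sequence, the convergence is uniform. This proves Theorem \ref{T2} and the approximation in Theorem \ref{T1}(b).

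It remains to check the conditions on $\kappa_{n,t}$ in case (F). We have $\kappa_{n,0}=\kappa_n\to\infty$. For fixed $t>0$ the second choice applies for large $n$, and $\kappa_{n,t}\asymp a^{-2k-1}\asymp L_{n,t}^{-2k-1}\to\infty$. Put $r=2L_{n+1,t}$. By interlacing and \eqref{L}, the original zeros of $p_n$ satisfy
\[
\sum_j\frac r{r+x_j}\ge\frac t{L_{n+1,t}^k}\ge1+\frac t{r^k}
\]
for large $n$. So $L_{n,t}\le2L_{n+1,t}$, and $\kappa_{n+1,t}=O(\kappa_{n,t})$. \qed

\subsection{Necessity}

Assume (b) of Theorem \ref{T1}. If $\mu$ were indeterminate, its polynomial kernels would converge locally uniformly in $\mathbb C^2$ \cite{A}. Then $K_n(u/\kappa_{n,0},v/\kappa_{n,0};0)/K_n(0,0;0)$ would tend to $1$. This contradicts (b) at $t=0$, since $\bJ$ is not constant.

Now take $t=2$, so that $s=\kappa_{n,2}$. By Lemmas \ref{close} and \ref{model}, there are constants $\gamma_n>0$ such that $\gamma_nK_n(x,y;2)$ has a soft edge at points $a_n\asymp\kappa_{n,2}^{-1/(2k+1)}$. Thus $a_n\to0$, and $a_{n+1}\ge\theta a_n$ for some $\theta>0$. Write $\rho=\rho_{2,a_n}$. For a sequence $y$ with $2a_n\le y=O(a_n)$, put
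\[
k_n(u,v)=\frac{\gamma_ny^\alpha}{\rho(y)}K_n\Big(y+\frac u{\rho(y)},y+\frac v{\rho(y)};2\Big),\qquad\eta_n(I)=\frac{\rho(y)}{\gamma_ny^\alpha}\,\mu\Big(y+\frac I{\rho(y)}\Big).
\]
Then $k_n$ is a projection kernel in $L^2(\eta_n)$, and $k_n\to\bS$ by (S2). In particular, $\int k_n(u,v)^2d\eta_n(v)\to1$. So the $\eta_n$ are locally bounded, and along a subsequence they have a vague limit $\eta$.

We show that no mass escapes from this integral. Fix $u$ and $N$. The function $k_n(u,\cdot)$ has zeros $u_j\to u+j$, for $j=1,\dots,N$. By the Christoffel--Darboux formula, $(u-v)k_n(u,v)=[\varphi(u),\varphi(v)]$ for a vector function $\varphi$. So $\varphi(u_j)=\beta_j\varphi(u)$, and
\[
k_n(u_j,v)=\beta_j\,\frac{v-u}{v-u_j}\,k_n(u,v).
\]
Taking $v=u+\frac12$ shows that $\beta_j^2\to1$. The functions $k_n(u_j,\cdot)$ are orthogonal, since $k_n(u_i,u_j)=0$ for $i\ne j$. Therefore
\[
\int k_n(u,v)^2\Big(\sum_{j=1}^N\frac{v-u}{v-u_j}\Big)^2d\eta_n(v)=\sum_{j=1}^N\beta_j^{-2}k_n(u_j,u_j)\to N .
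\]
For $|v-u|>N+1$ the inner sum is at least $N/2$. So this region contributes at most $4/N+o(1)$ to $\int k_n(u,v)^2d\eta_n(v)$. It follows that $\int\bS(u,v)^2d\eta(v)=1$ for every $u$.

In particular, $\eta$ is bounded on unit intervals by an absolute constant. Integrating the identity over $0\le u\le X$ shows that $\eta((0,X))$ and $\eta([0,X])$ are both $X+O(\log X)$ for $X\ge2$, again with an absolute constant. Since the sequence $y$ was arbitrary,
\begin{equation}\label{nec}
\left|\frac{\mu((y,y+X/\rho(y)])}{\gamma_ny^\alpha X/\rho(y)}-1\right|\le C\,\frac{\log X}X+o(1),
\end{equation}
uniformly for $X$ and $y/a_n$ in compact subsets of $[2,\infty)$.

Fix $h,\lambda>0$ and a large $\Lambda$. For small $x$, let $n$ be the first index with $a_n\le x/\Lambda$. Then $\Lambda\le x/a_n\le\Lambda/\theta$, and $n\to\infty$ as $x\to0$. The quantity $y^{k+1}\rho(y)$ depends only on $r=y/a_n$. It tends to infinity with $r$, because $\rho_{1,1}(r)\ge cr^{-1/2}$ for large $r$.

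Apply \eqref{nec} with $y=x$ and $X=y^{k+1}\rho(y)$, and again with $y=\lambda x$ and $X=hy^{k+1}\rho(y)$. In the quotient, $\gamma_n$ cancels. Put $D(x)=x^{-k-1}\mu((x,x+x^{k+1}])$. Letting $x\to0$ and then $\Lambda\to\infty$, we obtain
\[
\lim_{x\to0^+}\frac{\mu((\lambda x,\lambda x+h(\lambda x)^{k+1}])}{h(\lambda x)^{k+1}D(x)}=\lambda^\alpha .
\]
For $h=1$ this says that $D$ is regularly varying with index $\alpha$. For $\lambda=1$ it is \eqref{cond}. Theorem \ref{T1} is proved. \qed

\end{document}
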